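# Gaussian Sampling Far Below the Shortest Vector

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct lattices of dimension $n$ and volume one on which the discrete Gaussian distribution of width $n^{o(1)}$ can be sampled in classical polynomial time. Both the lattices and their duals have minimum distance at least $(1-o(1))\sqrt{n/2\pi e}$, the Minkowski–Hlawka value. This answers the question of Ducas and van Woerden on tight Gaussian sampling, with subpolynomial width. The construction is multilevel, and the sampler solves one linear system per level. Bounds are derived for the two minimum distances and for the statistical error.

## I. Introduction

Sampling from a discrete Gaussian distribution is the basic operation of hash-and-sign lattice signatures. The samplers of Klein [1], Gentry *et al.* [2], Peikert [3] and Brakerski *et al.* [4] all need a width at least as large as the longest Gram–Schmidt vector of a basis, and hence at least the minimum distance $\lambda_1$. Sharper samplers exist for special lattices such as root lattices [5]. To our knowledge, however, no classical polynomial-time sampler has been shown to work at a width polynomially smaller than $\lambda_1$ on a family with growing minimum distance.

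This matters for cryptography based on lattice isomorphism, where one wants a small width together with large primal and dual minimum distances. Ducas and van Woerden [6] asked for lattices of volume one with an efficient sampler of width $o(\sqrt n)$, ideally polylogarithmic, that exceeds the smoothing parameter $\eta_{2^{-n}}$. They asked further whether such lattices and their duals can have large minimum distance. They noted that a decoder for the dual would give a quantum sampler through Regev's reduction [7], and that a classical sampler would be preferable.

In this paper, we give a classical sampler of width $n^{o(1)}$ for lattices whose two minimum distances meet the Minkowski–Hlawka bound up to a factor $1-o(1)$. Table I compares them with the standard examples. We do not reach polylogarithmic width.

**Table I.** Lattices of volume one, sampled above $\eta_{2^{-n}}$.

| Lattice | Width | Minimum distance | Dual minimum distance |
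|---|---|---|---|
| $\mathbb Z^n$ | $O(\sqrt n)$ | $1$ | $1$ |
| Random overlattice of $\mathbb Z^n$ of index about $2^n$ | $O(\sqrt{\log n})$ | $O(1)$ | $\Theta(\sqrt n)$ |
| Barnes–Wall | $O(n^{1/4}\sqrt{\log n})$ | $\Theta(n^{1/4})$ | $\Theta(n^{1/4})$ |
| This paper | $n^{o(1)}$ | $\ge(1-o(1))\sqrt{n/2\pi e}$ | $\ge(1-o(1))\sqrt{n/2\pi e}$ |

The method has two parts. First, we encode polynomials as integer vectors with small entries. These vectors lie in a code of almost linear distance and carry almost linearly many symbols, so adding them to a noise vector can correct its syndrome. Second, we choose the noise so that the sum is Gaussian. The noise depends on only a small random part of each polynomial, and the rest remains free to correct the syndrome.

The closest earlier work to the first part is the hardness proof of Hair and Sahai [8]. From it we take signed tables of polynomial restrictions, which go back to [9], the evaluation nodes $(T-a)^r$, and the use of the expansion theorem of Kalev and Ta-Shma [10]. The first step of Lemma 3 is a variant of their collision estimate. Their tables have polynomial total size, whereas we need almost linear size and small entries. Our gluing argument is in the style of Raz and Safra [11].

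The level-by-level structure follows Constructions D and D′ [12], multistage decoding [13] and gadget sampling [14]. Solving around fixed symbols is coding for defective cells [15], and inverting a binomial thinning is familiar from population recovery [16].

The remaining sections are arranged as follows. Section II fixes notation and parameters, and Section III builds the component code. Section IV gives the multilevel lattice and its multistage sampler. The performance bounds and the main theorem are derived in Section V, and Section VI concludes.

## II. Background on Lattices and Expansion

Let $\rho_s(x)=e^{-\pi\|x\|^2/s^2}$. For a lattice coset $X$, the distribution $D_{X,s}$ gives $x\in X$ the probability $\rho_s(x)/\rho_s(X)$. The smoothing parameter $\eta_\delta(\Lambda)$ is the least $s$ with $\rho_{1/s}(\Lambda^*\setminus\{0\})\le\delta$. We use the following standard facts [17] for $\Lambda\subset\mathbb R^n$:
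$$\rho_s(\Lambda^*)=s^n\det(\Lambda)\,\rho_{1/s}(\Lambda),\qquad \eta_{2^{-n}}(\Lambda)\le\sqrt n/\lambda_1(\Lambda^*),\tag{1}$$
$$\rho_s(\Lambda+x)=(1\pm\delta)\,s^n/\det\Lambda\quad\text{for all }x,\text{ if }s\ge\eta_\delta(\Lambda).\tag{2}$$
Distances between distributions are total variation distances.

For a prime $p$, the *jet of order $r$* of $f\in\mathbb F_p[T]$ at $a$ is $J_a(f)=f\bmod(T-a)^r$. Kalev and Ta-Shma [10] proved that if $15\le r\le M\le p$, then every set $S$ of polynomials of degree less than $M$ satisfies
$$\frac1p\sum_{a\in\mathbb F_p}|J_a(S)|\ge\Big(1-\frac{M(r+1)}{2p}\,(p|S|)^{1/(r+1)}\Big)|S|.\tag{3}$$

The construction is indexed by an integer $c$, and all estimates are for large $c$. Put $\epsilon=1/c$ and $d=c^5$. Choose primes $q\in[d^{8c},2d^{8c}]$ and $Q\in[q^{3c},2q^{3c}]$, and let
$$K=q^d,\qquad E=K^\epsilon\ge d^{8d}.$$
The dimension will be close to $K$, and all losses will be bounded powers of $E$. The logarithms of $q,Q,E,K$ have orders $c\log c$, $c^2\log c$, $c^5\log c$ and $c^6\log c$.

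Define $N,u,t,t'$ by
$$N=\lceil2c\ln(3q^2)\rceil,\quad Q^u=2q3^NK,\quad t=\Big\lceil\frac{u+1}{1-6\epsilon}\Big\rceil,\quad t'=\frac{t+1}{1-\epsilon}.$$
We have $N=O(c^2\log c)$, $u\ge d/(3c+1)$ and $t'\le(1+8\epsilon)(u+3)$. Hence
$$Q^N=E^{o(1)},\qquad t\ge\lceil d/3c\rceil,\qquad Q^{t'}\le KE^9.\tag{4}$$

## III. The Component Code

### A. Sparse Tables

A *table* on a finite set is a function $z$ from that set to $\mathbb F_q$. Its *entries* are the elements of its support, and $|z|$ is their number. The *image* of $z$ under a map is obtained by summing over the fibers. A set or table is *sparse* if it has at most $Q^u$ elements or entries.

An element of a set $S$ is *isolated* by a map $\phi$ if no other element of $S$ has the same image. At most $2(|S|-|\phi(S)|)$ elements are not isolated. A table with an isolated entry has nonzero image.

All $\mathbb F_Q$-spaces below have dimension at most $3q^2\le Q^\epsilon$. For $p=Q$ and $|S|\le Q^v$, the factor on the right of (3) is therefore at least $1-\nu$, where $\nu=Q^{-\epsilon}$, provided that
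$$v+1\le(1-3\epsilon)r.\tag{5}$$

We identify a space of dimension $M$ with the polynomials of degree less than $M$ through a uniformly random basis, chosen afresh for each use. Its *hashes* $H_b$, $b\in\mathbb F_Q$, are the jets of order $t$. If $M\le t$, every hash is the identity. By (5), we have:

**(P1)** A sparse table whose image under every hash is zero is itself zero.

Now let $V$ have dimension $M>t'$, and put $e=\lfloor\epsilon M\rfloor$. Let $Z_a$ be the kernel of the jet of order $M-e$ at $a$. It has dimension $e$.

**(P2)** If $\dim Z\le2e$ and $S\subseteq V/Z$ is sparse, then the image of $S$ in $V/(Z+Z_a)$ has size at least $(1-\nu)|S|$ on average over $a$.

Indeed, the preimage of $S$ in $V$ has $|S||Z|\le Q^{u+2e}$ elements. Condition (5) holds because $u+1\le(1-6\epsilon)M$. Passing from $V/Z_a$ to $V/(Z+Z_a)$ divides the size of a set by at most $|Z|$.

**(P3)** The sum of any three distinct $Z_a$ is direct.

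Two of them meet trivially, since $2(M-e)\ge M$. Suppose $f\in Z_\alpha$ and $g\in Z_\beta$ are nonzero and $f+g\in Z_\gamma$. They are linearly independent and have degree less than $Q$, so $fg'-f'g\ne0$. This polynomial has degree at most $2M-3$ and vanishes to order at least $M-e-1$ at three points. This forces $3e\ge M$, a contradiction.

### B. Replacing a Large Table by Small Ones

*Lemma 1:* Let $y_a$ be tables on $V/Z_a$, for $a\in\mathbb F_Q$, with $|y_a|\le k_0\le Q^u/4$. Suppose that any two $y_a,y_b$ have the same image in $V/(Z_a+Z_b)$. Then they are the images of one table $z$ on $V$ with $|z|\le3k_0$.

*Proof:* We claim that if such tables are sparse and not all zero, then there are $v\in V$ and $\theta\ne0$ with $y_a(v+Z_a)=\theta$ for more than $2Q/3$ values of $a$.

Given the claim, subtract $\theta$ at the class of $v$ from every table. Pairwise agreement is preserved, and $\sum_a|y_a|$ falls by more than $Q/3$. The tables thus vanish within $3k_0$ steps. They stay sparse throughout, since each step adds at most one entry to a table. The subtracted terms form $z$.

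To prove the claim, let $m_0=\max_a|y_a|$. Applying (P2) to a largest table and using pairwise agreement shows that $|y_a|$ has average at least $(1-2\nu)m_0$.

Choose $\alpha,\beta,\gamma$ independently and uniformly. Call an entry of $y_\alpha$, $y_\beta$ or $y_\gamma$ *ambiguous* if it is not isolated within its own table modulo $Z_\alpha+Z_\beta+Z_\gamma$. Applying (P2) twice to each table bounds the expected number of ambiguous entries by $12\nu m_0$.

An entry $v_\alpha$ of $y_\alpha$ *succeeds* if $\alpha,\beta,\gamma$ are distinct and its class modulo $Z_\alpha+Z_\beta+Z_\gamma$ contains no ambiguous entry. For distinct indices, the number of failing entries is at most the number of ambiguous ones. So the expected number of failing entries is at most $(12\nu+3/Q)m_0$. Hence some choice of $\alpha,\beta,v_\alpha$ succeeds for more than $2Q/3$ values of $\gamma$.

For each such $\gamma$, the class contains exactly one entry $v_\beta$ of $y_\beta$ and one entry $v_\gamma$ of $y_\gamma$. The three entries carry the same value $\theta$, and any two are congruent modulo the sum of their two subspaces. In particular, $v_\beta$ is the only entry of $y_\beta$ congruent to $v_\alpha$ modulo $Z_\alpha+Z_\beta$, so it does not depend on $\gamma$.

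Let $v\in V$ be the common lift of $v_\alpha$ and $v_\beta$. Then $v\equiv v_\gamma$ modulo $(Z_\alpha+Z_\gamma)\cap(Z_\beta+Z_\gamma)$, which equals $Z_\gamma$ by (P3). ∎

A *window* on $V$ is a surjective linear map from $V$. A family of tables $z_\phi$, one on the target of each window $\phi$ in a list, is *consistent* if any two $z_\phi,z_{\phi'}$ have the same image in $V/(\ker\phi+\ker\phi')$.

*Lemma 2:* Let $\Pi$ be a nonempty list of windows on $V$ of rank at most $t+1$. It extends to a list $\mathcal W$ of at most $2|\Pi|(5Q^3)^N$ windows of rank at most $t'$ with the following property. Every consistent family on $\mathcal W$ with all $|z_\phi|\le k_0\le K$ consists of the images of one table $z$ on $V$ with $|z|\le3^Nk_0$.

*Proof:* We prove the statement with $N$ replaced by the number $i$ of steps $M\mapsto M-\lfloor\epsilon M\rfloor$ needed to bring $M=\dim V$ to at most $t'$. Each step multiplies $M$ by at most $1-\epsilon/2$, so $i\le N$. If $i=0$, add the identity to $\Pi$.

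Otherwise, for each $\pi\in\Pi$ choose a uniformly random $e$-dimensional subspace $Z_\pi\subseteq\ker\pi$. This is possible since $M-t-1\ge\epsilon M$. Give each quotient $V/Z_a$ and $V/Z_\pi$ a list of windows as follows.

- The list of $V/Z_\pi$ receives $\pi$.
- For each pair $Z_a,Z$, where $Z$ is another $Z_b$ or some $Z_\pi$, the lists of both $V/Z_a$ and $V/Z$ receive the same $Q$ hashes of $V/(Z_a+Z)$.

The lists have total length at most $5Q^3|\Pi|$. Extend each by induction, and let $\mathcal W$ be their concatenation.

A consistent family now yields a table with at most $3^{i-1}k_0$ entries on each quotient. By (P1), the two tables of each pair above have the same image in $V/(Z_a+Z)$. Lemma 1 gives $z$ with $|z|\le3^ik_0$ and with the correct image in every $V/Z_a$.

On $V/Z_\pi$, the difference between the image of $z$ and the table found by induction is sparse. It vanishes in every $V/(Z_\pi+Z_a)$. If it were nonzero, (P2) would isolate one of its entries for some $a$. So it is zero. ∎

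### C. Encoding Polynomials

Put $\Delta=\lceil q^{1-\epsilon}\rceil$, $r=d^2$ and $m=d^3\Delta\le q$. Let $\mathcal C$ be the space of polynomials in $\mathbb F_q[Y_1,\dots,Y_d]$ of degree less than $\Delta$ in each variable. Then $\dim\mathcal C\ge K/E$.

For $a\in\mathbb F_q$, let $\omega_a=(T-a)^r$. A polynomial $F\in\mathcal C$ gives the point $x\in\mathbb F_q^d$ the *label* $F(\omega_{x_1},\dots,\omega_{x_d})$. On an axis-parallel line, substituting the fixed coordinates leaves a polynomial $\sum_{i<\Delta}f_i(T)Y^i$. The label of the line is $f=(f_0,\dots,f_{\Delta-1})$, and its points have the labels
$$g_a=\sum_if_i\,\omega_a^i,\qquad a\in\mathbb F_q.\tag{6}$$
All $f_i$ and $g_a$ have degree less than $m$. The line labels are linear in $F$, and they determine $F$ because the nodes $\omega_a$ are distinct.

Represent $\mathbb F_q$ by $\{0,\dots,q-1\}$. The *address* $\alpha(x)\in\mathbb F_Q^{\lceil d/3c\rceil}$ of a point is obtained by reading its coordinates, $3c$ at a time, as integers in base $q$. A line in direction $j$ has the address of its point $x$ with $x_j=0$. Its points then have the addresses $\alpha(x)+a\,\alpha(\mathbf e_j)$.

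The *record* of a line lists its address and the coefficients of $f$ and of all the $g_a$. It is a vector in a space $V=\mathbb F_Q^M$ with $M\le3q^2$. Call $v\in V$ *valid for direction $j$* if it consists of the address of a line in that direction, an arbitrary $f$ with components of degree less than $m$, and the $g_a$ given by (6).

Validity is a conjunction of at most $2M$ *tests*, each requiring a linear form $\lambda(v)$ to lie in a prescribed subset of $\mathbb F_Q$. First, each coordinate must be in its allowed set. Next, (6) reads $Af\equiv g\pmod q$ for a matrix $A$ with entries in $\{0,\dots,q-1\}$. We require each coordinate of $Af-g$ to be the residue modulo $Q$ of a multiple of $q$ in $[0,q^4]$. This is equivalent to (6) because $Q>2q^4$.

Let $H_b$ be the hashes of $V$, and let $H'_b$ be the hashes of the space of pairs (address, point label). Let $\Pi$ consist of the following maps, each taken onto its image:

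1. $(H_b(v),\lambda(v))$, for all $b$ and all test forms $\lambda$;
2. $H'_b(\alpha,g_a)$, for all $a$ and $b$;
3. $(\alpha,v_i)$, for every coordinate $v_i$ belonging to $f$.

Lemma 2 gives a list $\mathcal W$ of $w$ windows, and $w=E^{o(1)}$ by (4).

A *token* is a pair consisting of an axis-parallel line and a window. For each direction $j$ and window $\phi$, take one coordinate for each element of the target of $\phi$. Let $n_0$ be the total number of coordinates. Given $F$, the token $(\ell,\phi)$ *sits* at the coordinate determined by the direction of $\ell$, the window $\phi$, and the image under $\phi$ of the record of $\ell$. Define
$$\Phi(F)\in\mathbb Z^{n_0}$$
by counting the tokens at each coordinate.

Let $B$ be the integer matrix of the following homogeneous equations.

- In each direction, the tables are consistent.
- A table of type 1 vanishes wherever the value of $\lambda$ fails its test.
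- For each $b$, translate the table of type 2 with indices $a,b$ in direction $j$ by $aH'_b(\alpha(\mathbf e_j),0)$, and sum over $a$. The result is the same for all $j$.

We have $B\Phi(F)=0$ over $\mathbb Z$. For the last family, this holds because the sum counts the values of $H'_b$ on the pairs (address, label) of all points.

*Lemma 3:* Every nonzero solution of $Bz=0$ over $\mathbb F_q$ has Hamming weight at least $K/E$.

*Proof:* We first show that a nonempty set $S$ of at most $q^{2d}$ line labels has an element that is isolated by (6) for at least half of all $a$.

Consider a set of at most $q^{2d}$ polynomials of degree less than $m$. By (3) with $p=q$, the jets of order $r$ lose on average at most a fraction $\mu=4d^{-3}$ of its size. By Markov's inequality, more than two thirds of its elements are isolated for all but a fraction $6\mu$ of the $a$. Call these elements good. A set with at least two elements has at least two good ones.

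Fix $f_0,f_1,\dots$ in turn, keeping only the labels of $S$ that match. Whenever the next component takes several values, choose a good value shared by at most half of the remaining labels. This happens at most $2d\log_2q$ times, and one label $f$ remains. Outside a fraction $12\mu d\log_2q<1/2$ of the $a$, every chosen value is isolated at its step.

For such an $a$, let $f'\in S$ first differ from $f$ at index $i$. Then $\omega_a$ does not divide $f_i-f_i'$. Hence $\sum_l(f_l-f_l')\omega_a^l$ is nonzero modulo $\omega_a^{i+1}$, and $f$ is isolated.

Now let $z\ne0$ be a solution of weight $k_0\le K$. By Lemma 2, its tables in direction $j$ are the images of a table $z_j$ on $V$ with $|z_j|\le3^Nk_0$. Apply (P1) to the restriction of $z_j$ to each failing value of each test. This shows that every entry of $z_j$ is valid.

Let $\zeta$ be the sum over $a$ of the images of $z_j$ under
$$v\mapsto(\alpha+a\,\alpha(\mathbf e_j),\,g_a).$$
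It has at most $q3^NK=Q^u/2$ entries. By the last family of equations and (P1), it does not depend on $j$.

Let $X$ be the set of points whose addresses occur in entries of $\zeta$. Each point lies on one line in direction $j$. So the part of $\zeta$ at a point is the image under (6) of the part of $z_j$ at that line.

By the first step, $X$ is nonempty, and every axis-parallel line meeting $X$ has at least $q/2$ points in $X$. Induction on the dimension gives $|X|\ge(q/2)^d$. Therefore $q3^Nk_0\ge K/2^d$, and $k_0\ge K/E$. ∎

### D. Size of the Entries

*Lemma 4:* With probability $1-o(1)$ over the construction, $\|\Phi(F)\|_\infty\le E^2$ for all but a fraction $K^{-c^2/10}$ of the $F\in\mathcal C$.

*Proof:* Fix $F$ and a direction, and let $S$ be the set of records, so $|S|\le K$. The *load* of a subspace is the largest number of records in one of its cosets. Put $J=\lfloor c^3/4\rfloor$, so that $Q^J\le E$.

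Let $U$ be a fixed subspace of codimension greater than $J$. Let $Z$ be a random subspace of index at least $KE$, whose law is invariant under the automorphisms of $V$ that fix $U$ pointwise. We claim that
$$\Pr[\operatorname{load}(Z)>E\cdot\operatorname{load}(U)]\le K(2/E)^J.\tag{7}$$

An overloaded coset of $Z$ contains records from more than $Q^J$ classes modulo $U$. So it contains records $v_0,\dots,v_J$ whose differences $v_i-v_0$ are independent modulo $U$. The automorphisms act transitively on the $J$-tuples that are independent modulo $U$, and there are at least $(|V|/2)^J$ of these. A given tuple therefore lies in $Z$ with probability at most $(2/KE)^J$. A union bound over $K^{J+1}$ choices of records proves (7).

The records have distinct addresses, so windows of type 3 have load one. For type 1, apply (7) to $\ker H_b$ with $U=0$. For type 2, take for $U$ the kernel of $v\mapsto(\alpha,g_a)$. Outside the exceptional events, all windows of $\Pi$ have load at most $E$.

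Condition on such a $\Pi$. Every other window is a hash of a sum-quotient or a final quotient in Lemma 2. It has rank at least $(1-2\epsilon)t$, so its kernel has index at least $KE$.

The recursion never pairs two subspaces of the form $Z_\pi$. Each window is therefore determined by the kernel of at most one original $\pi\in\Pi$, together with uniformly random bases and subspaces. The law of its kernel is invariant under every automorphism preserving $\ker\pi$. Since $\pi$ has rank greater than $J$, we may apply (7) with $U=\ker\pi$, or with $U=0$ if there is no such $\pi$.

Thus $\|\Phi(F)\|_\infty>E^2$ has probability at most $dwK(2/E)^J\le K^{-c^2/5}$. Averaging over $F$ and applying Markov's inequality finishes the proof. ∎

## IV. Multilevel Lattices and Multistage Sampling

### A. The Lattice

Let $k=\lfloor K/E^2\rfloor$ and $b=2K/E^2$, and choose a random linear map $R:\mathcal C\to\mathbb F_q^k$. Requiring the labels of at most $b$ lines to vanish defines a subspace of $\mathcal C$ of dimension at least $K/E-q^2b$. There are at most $q^{2db}$ such sets of lines. So, except with probability
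$$q^{\,2db+k+q^2b-K/E}=o(1),$$
the map $R$ is onto on each of these subspaces. We assume this from now on, together with the conclusion of Lemma 4.

Through the windows of type 3, every coefficient of every line label is an integer linear form in $\Phi(F)$. Linear algebra therefore gives an integer matrix $\widetilde R$ with
$$\widetilde R\,\Phi(F)\equiv R(F)\pmod q.$$

We use $d$ levels, each with $n_0$ coordinates, so $n=dn_0$. By (4),
$$K\le n\le KE^{10}.$$
Let $G_0,\dots,G_{d-1}$ be matrices with $k$ rows and independent uniform entries in $\{0,\dots,q-1\}$. Define
$$h(z_0,\dots,z_{d-1})=\sum_{i<d}(q^i\widetilde R+G_iB)z_i\bmod q^d,\qquad L=\{z\in\mathbb Z^n:h(z)=0\}.$$

Put $D=\lfloor k/4d\rfloor\ge K/E^3$. By Lemma 3, a nonzero $z\in\mathbb F_q^n$ of weight at most $D$ has $Bz_i\ne0$ for some $i$. It thus satisfies $h(z)\equiv0\pmod q$ with probability $q^{-k}$. There are at most $(nq)^D\le q^{k/2}$ such vectors, so with probability $1-o(1)$ none does.

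Write a nonzero vector of $L$ as $q^iz$ with $z\not\equiv0\pmod q$. Either $i\ge d$ and its length is at least $K$, or $h(z)\equiv0\pmod q$ and $z$ has more than $D$ nonzero coordinates. Consequently,
$$\lambda_1(L)\ge\sqrt D\ge\sqrt n\,E^{-13/2}.\tag{8}$$

### B. Noise That Hides a Count

Let $s\ge E^8$ and $p=E^{-3}$. The next lemma turns an unknown count into a Gaussian by adding noise that sees only a thinned version of the count.

*Lemma 5:* For each $\tau\in\mathbb R$ there are distributions $\psi_0,\psi_1,\dots$ on $\mathbb Z+\tau$ with the following property. Let $0\le a\le E^2$ be an integer, let $j\sim\mathrm{Bin}(a,p)$, and let $y\sim\psi_j$. Then $y+a$ is within $2^{-E}$ of $D_{\mathbb Z+\tau,s}$.

*Proof:* Let $g$ be the mass function of $D_{\mathbb Z+\tau,s}$, and write $\nabla g(y)=g(y+1)-g(y)$. Put
$$\widetilde\psi_j=(1+\nabla/p)^jg.$$
This function has total mass one, and
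$$\sum_j\binom ajp^j(1-p)^{a-j}\,\widetilde\psi_j=(1+\nabla)^ag=g(\cdot+a).\tag{9}$$
It suffices to show that, for $j\le E^2$, the function $\widetilde\psi_j$ is within $2^{-E}$ in $\ell_1$ of a probability distribution.

Extend $g$ to an entire function, and let $|y|\le sE^2$. For complex $|z|\le s/E^2$ we have $|g(y+z)|\le e^{3\pi}g(y)$. For $i\le j$, the difference $\nabla^ig(y)$ is a value of $g^{(i)}$ on $[y,y+i]$. Cauchy's estimate on a circle of radius $s/2E^2$ gives
$$|\nabla^ig(y)|\le e^{3\pi}g(y)\,i!\,(2E^2/s)^i.$$
Hence
$$\Big|\frac{\widetilde\psi_j(y)}{g(y)}-1\Big|\le e^{3\pi}\sum_{i\ge1}\Big(\frac{2jE^2}{ps}\Big)^i\le e^{3\pi}\sum_{i\ge1}(2/E)^i<1.$$

So $\widetilde\psi_j$ is positive on $|y|\le sE^2$. Its absolute mass outside this interval is at most
$$(3/p)^j\sum_{|y|>sE^2-j}g(y)\le(3E^3)^{E^2}e^{-E^4}<2^{-E-1}.$$
For $j\le E^2$, take for $\psi_j$ the normalized restriction of $\widetilde\psi_j$ to the interval. For larger $j$, take $\psi_j=g$. ∎

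### C. Multistage Sampling

On input $\tau\in\mathbb R^n$, the sampler proceeds as follows.

1. For each level $i$, choose $F_i\in\mathcal C$ uniformly and mark each token independently with probability $p$. Abort if some level has more than $b$ marks.
2. At each coordinate $l$, count the marked tokens that sit there. If there are $j$, draw $y_l\in\mathbb Z+\tau_l$ from $\psi_j$.
3. Let $\mathcal A_i$ be the affine space of polynomials with the same label as $F_i$ on every line that has a marked token at level $i$. For $i=0,\dots,d-1$, choose $F_i'\in\mathcal A_i$ uniformly subject to
$$h(y-\tau)+\sum_{l\le i}q^l\widetilde R\,\Phi(F_l')\equiv0\pmod{q^{i+1}}.\tag{10}$$
4. Output $x'=y+(\Phi(F_0'),\dots,\Phi(F_{d-1}'))$.

Given the earlier stages, (10) prescribes the value of $R(F_i')$. This is a linear system over $\mathbb F_q$ with exactly $q^{-k}|\mathcal A_i|$ solutions. Since $B\Phi(F_i')=0$, the last congruence says that $x'\in L+\tau$.

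The stages can reach any right-hand side, so $h$ is onto and $\det L=q^{dk}\le2^n$. The law of the output depends only on $\tau$ modulo $L$.

*Lemma 6:* Let $X$ be any coset of $\mathbb Z^n$, and let $\tau$ be uniform in $X/L$. Then $x'$ is within $\delta_0=K^{-c^2/11}$ of $D_{X,s}$.

*Proof:* Consider $x=y+(\Phi(F_0),\dots,\Phi(F_{d-1}))$, formed with the original polynomials and without aborting. Given the $F_i$, different coordinates hold disjoint sets of tokens, so the coordinates of $x$ are independent. By Lemmas 4 and 5, $x$ is within $dK^{-c^2/10}+n2^{-E}$ of $D_{X,s}$.

Each level has at most $KE$ tokens, so its expected number of marks is at most $b/2$. By Chernoff's bound, the sampler aborts with probability at most $de^{-b/6}$.

Condition on marks that cause no abort, on the labels of the marked lines, and on $y$. The noise depends on the $F_i$ only through those labels. So $(F_i)$ is uniform on $\prod_i\mathcal A_i$.

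Fix $\tau_1\in X$. The map $(F_i)\mapsto h(x-\tau_1)$ from $\prod_i\mathcal A_i$ onto $(\mathbb Z/q^d\mathbb Z)^k$ has fibers of equal size. Step 3 chooses a uniform point of the fiber over $h(\tau-\tau_1)$. That value is uniform and independent of everything conditioned on. Hence $(F_i')$ is also uniform on $\prod_i\mathcal A_i$, and $x'$ has the same conditional law as $x$. Adding the errors gives the lemma. ∎

## V. Performance Bounds

### A. The Two Minimum Distances

We pass to a random overlattice, using the averaging argument of Rogers [18]. Choose a prime $P\in[E^{7n},2E^{7n}]$ and a uniform nonzero class $v\in L/PL$. Put
$$L'=L+\mathbb Z\,v/P,\qquad \beta=(\det L')^{1/n}=(\det L/P)^{1/n}.$$
Then $E^{-8}\le\beta\le2E^{-7}$. Write $\delta=n^{-1/2}$ and $r_n=(1-\delta)\sqrt{n/2\pi e}$.

By (8), $L$ has no nonzero vector of length at most $\beta r_n$. A point of $P^{-1}L\setminus L$ belongs to $L'$ with probability $(P-1)/(P^n-1)\le P^{1-n}$.

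Since $K\mathbb Z^n\subseteq L$, the covering radius of $P^{-1}L$ is at most $K\sqrt n/P\le\beta r_n/n$. A ball of radius $a$ has volume at most $(2\pi ea^2/n)^{n/2}$. Counting points by the volume of their Voronoi cells gives
$$\Pr[\lambda_1(L')\le\beta r_n]\le\frac{P}{\det L}\,\beta^n(1-\delta)^n(1+1/n)^n\le e^{1-\sqrt n}.\tag{11}$$

For the dual, put $\sigma=(r_n/\beta)\sqrt{2\pi/n}\ge E^6$. We have $\rho_{1/\sigma}(L)\le\rho_{1/\sigma}(\mathbb Z^n)\le2$. By (1), the number of vectors of $L^*$ of length at most $r_n/\beta$ is at most
$$e^{n/2}\rho_\sigma(L^*)\le2e^{n/2}\sigma^n\det L=2(1-\delta)^nP.$$

No nonzero one has the form $P\xi$ with $\xi\in L^*$, since $\xi,2\xi,\dots,P\xi$ would exceed this count. Each nonzero one therefore lies in $L'^*$ with probability at most $1/P$. Thus
$$\Pr[\lambda_1(L'^*)\le r_n/\beta]\le2e^{-\sqrt n}.\tag{12}$$
Outside this event, (1) gives $\eta_{2^{-n}}(L')\le5\beta$.

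### B. Sampling Every Coset

We remove the averaging in Lemma 6 by a convolution, as in [3]. Let $\Lambda=P^{-1}\mathbb Z^n\supseteq L'$. Let $\mathcal S(\tau)$ denote the result of adding a uniform element of $L'/L$ to $\tau$ and running the multistage sampler. Given any $\tau_0$, draw $z\sim D_{\Lambda,s}$ and output
$$z+\mathcal S(\tau_0-z)\in L'+\tau_0.$$

Suppose first that $\tau$ is uniform in $(\Lambda+\tau_0)/L'$. By Lemma 6 and (2) for $\mathbb Z^n$, the output $\mathcal S(\tau)$ is within $O(\delta_0)$ of $D_{\Lambda+\tau_0,s}$. By (2) for $L'$, so is an exact sample from $D_{L'+\tau,s}$. Distinct cosets are disjoint, so the distance between $\mathcal S(\tau)$ and $D_{L'+\tau,s}$ is $O(\delta_0)$ on average over $\tau$.

By (2) again, $\tau_0-z$ is within $O(2^{-n})$ of uniform modulo $L'$. We may therefore replace $\mathcal S$ by the exact sampler at a cost of $O(\delta_0)$. The probability of an output $x\in L'+\tau_0$ is then proportional to
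$$\sum_{z\in\Lambda}\frac{\rho_s(z)\rho_s(x-z)}{\rho_s(L'+\tau_0-z)}=\rho_{\sqrt2s}(x)\sum_{z\in\Lambda}\frac{\rho_{s/\sqrt2}(z-x/2)}{\rho_s(L'+\tau_0-z)}.$$
By (2), the last sum is constant up to a factor $1\pm O(2^{-n})$. So the output is within $O(\delta_0)$ of $D_{L'+\tau_0,\sqrt2s}$, for every $\tau_0$.

The construction and the sampler use linear algebra on matrices of polynomial size and one-dimensional sampling. Discrete Gaussians on $\mathbb Z$ are sampled as in [2], and each $\psi_j$ with $j\le E^2$ is tabulated on $O(sE^2)$ points. Polynomially many bits of precision make the rounding error smaller than $2^{-n}$.

Finally, scale $L'$ by $1/\beta$. Every width of at least $\sqrt2E^{16}$ is then available. Since $\log E=\Theta(c^5\log c)$ and $\log n=\Theta(c^6\log c)$, we arrive at the main result.

**Theorem 1:** For infinitely many $n$, a randomized polynomial-time algorithm constructs a lattice $L_n\subset\mathbb R^n$ of volume one, given as a scalar multiple of a rational lattice, together with a classical sampler. With probability $1-o(1)$, the following hold.

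1. Both $\lambda_1(L_n)$ and $\lambda_1(L_n^*)$ are at least $(1-n^{-1/2})\sqrt{n/2\pi e}$, and $\eta_{2^{-n}}(L_n)\le5$.
2. For every $\tau$ with rational coordinates in the lattice basis, and every width $s\ge2^{(\log n)^{6/7}}$, the output of the sampler is within $n^{-(\log n)^{1/4}}$ of $D_{L_n+\tau,s}$. Its running time is polynomial in $n$, $s$ and the input length.

*Remark 1:* By Minkowski's theorem, both minimum distances are optimal up to a constant factor. By (1), $\eta_{2^{-n}}\ge1-o(1)$ for every lattice of volume one. The width is therefore optimal up to a factor $n^{o(1)}$ among widths above the smoothing parameter.

## VI. Conclusions

We have constructed lattices that have the primal and dual minimum distances of a random lattice, up to a factor $1-o(1)$, and yet can be sampled classically at a width $n^{1/2-o(1)}$ times smaller than their shortest vector. The result is asymptotic, the dimensions are far beyond practical ones, and we make no claim about the hardness of the isomorphism problem for this family. It remains open whether the width can be made polylogarithmic and the statistical error exponentially small.

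## References

[1] P. Klein, "Finding the closest lattice vector when it's unusually close," *SODA*, 2000.

[2] C. Gentry, C. Peikert and V. Vaikuntanathan, "Trapdoors for hard lattices and new cryptographic constructions," *STOC*, 2008.

[3] C. Peikert, "An efficient and parallel Gaussian sampler for lattices," *CRYPTO*, 2010.

[4] Z. Brakerski, A. Langlois, C. Peikert, O. Regev and D. Stehlé, "Classical hardness of learning with errors," *STOC*, 2013.

[5] T. Espitau, A. Wallet and Y. Yu, "On Gaussian sampling, smoothing parameter and application to signatures," *ASIACRYPT*, 2023.

[6] L. Ducas and W. van Woerden, "On the lattice isomorphism problem, quadratic forms, remarkable lattices, and cryptography," *EUROCRYPT*, 2022.

[7] O. Regev, "On lattices, learning with errors, random linear codes, and cryptography," *J. ACM*, vol. 56, 2009.

[8] I. M. Hair and A. Sahai, "Resolving the hardness of approximation factor for the Euclidean shortest vector problem and more," arXiv:2612.12869, 2026.

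[9] I. Dinur, G. Kindler, R. Raz and S. Safra, "Approximating CVP to within almost-polynomial factors is NP-hard," *Combinatorica*, vol. 23, 2003.

[10] I. Kalev and A. Ta-Shma, "Unbalanced expanders from multiplicity codes," *RANDOM*, 2022.

[11] R. Raz and S. Safra, "A sub-constant error-probability low-degree test, and a sub-constant error-probability PCP characterization of NP," *STOC*, 1997.

[12] E. S. Barnes and N. J. A. Sloane, "New lattice packings of spheres," *Canad. J. Math.*, vol. 35, 1983.

[13] G. D. Forney, M. D. Trott and S.-Y. Chung, "Sphere-bound-achieving coset codes and multilevel coset codes," *IEEE Trans. Inf. Theory*, vol. 46, 2000.

[14] D. Micciancio and C. Peikert, "Trapdoors for lattices: Simpler, tighter, faster, smaller," *EUROCRYPT*, 2012.

[15] A. V. Kuznetsov and B. S. Tsybakov, "Coding in a memory with defective cells," *Probl. Peredachi Inf.*, vol. 10, 1974.

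[16] A. Moitra and M. Saks, "A polynomial time algorithm for lossy population recovery," *FOCS*, 2013.

[17] D. Micciancio and O. Regev, "Worst-case to average-case reductions based on Gaussian measures," *SIAM J. Comput.*, vol. 37, 2007.

[18] C. A. Rogers, "Existence theorems in the geometry of numbers," *Ann. of Math.*, vol. 48, 1947.
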